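\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bproof}{\noindent{\it Proof.} }
\newcommand{\eproof}{\mbox{}\hfill$\Box$\par\vskip 10pt}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title{Sharp quantitative uniqueness for powers of the Laplacian with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how singular the lower order coefficients of $\Delta^l$,
$l\ge2$, may be at a point if strong unique continuation and doubling
inequalities are to hold there. The condition is necessary and sufficient,
and it comes with optimal bounds on the vanishing order. For the term of
order $3l/2$ we also find the exact critical constant for systems. For the
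bi-Laplacian, the critical third order coefficient is
$4/(|x|\log(e/|x|))$. The proofs rest on a Carleman estimate for nonsmooth
convex weights and on a gluing of harmonic polynomials.
\end{abstract}

\section{Introduction}\label{sec1}

Let $n\ge2$ and $l\ge2$, and let $B_r\subset\R^n$ be the ball of radius $r$
about $0$. We consider solutions $u\in H^{2l}(B_1;\C^q)$, $q\ge1$, of the
differential inequality
\begin{equation}\label{ineq}
|\Delta^lu|\le\sum_{k=0}^{2l-1}\omega_k(|x|)\,|x|^{k-2l}|\nabla^ku|
\quad\text{in }B_1,
\end{equation}
where $\omega_k\ge0$ and
$|\nabla^ku|^2=\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}u|^2$.
We write $\|u\|_r=\|u\|_{L^2(B_r)}$ and denote the integer part by
$[\,\cdot\,]$. We call $u$ \emph{flat} if $\|u\|_r=O(r^N)$ for every $N$.

Protter \cite{pro} proved unique continuation from open sets for bounded
coefficients of order at most $3l/2$. For terms of higher order it can fail,
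as the examples of Cohen and Pli\'s show; see \cite{plis,goo,wat}. Colombini
and Grammatico studied strong unique continuation for terms of order at most
$l$, obtaining both positive results \cite{cg1} and counterexamples
\cite{cg2}. After the work of Le Borgne \cite{leb} on $l=2$, Lin \cite{Lin}
proved that flat solutions vanish when
\begin{equation}\label{old}
\omega_k=K_0\ \ (k<l),\quad \omega_k=K_0r^{\epsilon}\ \ (l\le k\le 3l/2),
\quad\omega_k=0\ \ (k>3l/2).
\end{equation}
Colombini and Koch \cite{ck} treated products of second order operators.

The work closest to ours is that of Lin, Nagayasu and Wang \cite{LNW}. Under
\eqref{old} they proved a three-sphere inequality, a bound on the vanishing
order and a doubling inequality. For bounded coefficients, related estimates
were then obtained in \cite{amrv,mrv}. Zhu \cite{zhu} bounded the vanishing
order by the norms of bounded coefficients of order less than $3l/2$ and of
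an $L^s$ potential. For the bi-Laplacian, \cite{twz,wang} exploit additional
regularity of the coefficients. To our knowledge, no optimal condition on
$\omega_k$ has been known for $l<k\le3l/2$.

The proofs in \cite{Lin,LNW} follow Regbaoui \cite{reg} in combining two
Carleman weights, one linear and one quadratic in $t=\log(1/|x|)$. We use a
single convex weight adapted to the coefficients, an idea taken from Koch
and Tataru \cite{kt}; see also \cite{ck}. We prove the Carleman estimate
through a pointwise bound by a maximal function. This requires no regularity
of the second derivative of the weight, so the weight can be chosen annulus
by annulus. The resulting bounds are matched by examples made by gluing
harmonic polynomials of increasing degree, in the tradition of
\cite{plis,ab,wolff}.

Our results are as follows. Unless otherwise stated, constants
$C,c,\delta,\dots$ are positive and depend only on $n$ and $l$. Fix a large
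integer $m_*=m_*(n,l)$. A \emph{degree sequence} is a sequence of integers
$(m_j)_{j\ge0}$ with $m_0\ge m_*$ and $m_j\le m_{j+1}\le2m_j$. We put
$$
d_j=m_{j+1}-m_j,\qquad m_\infty=\sup_jm_j,\qquad I_j=(e^{-j-1},e^{-j}].
$$

\begin{theorem}\label{thm1}
There is $\delta>0$ with the following property. Let a degree sequence
satisfy
\begin{equation}\label{upper}
\sum_{k=0}^{2l-1}\omega_k(r)\,m_j^{k-l}\le\delta\,(1+d_j)^{l/2}
\quad\text{for all }r\in I_j,\ j\ge0.
\end{equation}
If $u$ solves \eqref{ineq} and $\|u\|_1\le e^{m_0/4}\|u\|_{1/e}$, then
$$
\|u\|_r\ge r^{5m_j}\|u\|_1,\qquad \|u\|_{2r}\le e^{Cm_j}\|u\|_r
\qquad\text{for }r\in I_j,\ r\le1/4.
$$
\end{theorem}

This allows us to replace the factor $r^\epsilon$ in \eqref{old} by a power
of the logarithm.

\begin{theorem}\label{thm2}
There is $\delta_1>0$ with the following property. Let the $\omega_k$ be
nondecreasing, let $\omega_k=0$ for $k>3l/2$, and suppose that for some
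$K\ge1$
\begin{equation}\label{log}
\omega_k\le K^{l-k}\ \ (k<l),\qquad
\omega_k(r)\le\delta_1\Big(\log\frac er\Big)^{l-k}\ \ (l\le k\le3l/2).
\end{equation}
Put $S=\int_0^1\omega_{3l/2}(r)^{2/l}\,dr/r$ for even $l$, and $S=0$ for odd
$l$. Let $u$ be a nonzero solution of \eqref{ineq}. Then
$N=\log(\|u\|_1/\|u\|_{1/e})$ is finite, and for $r\le1/4$
\begin{equation}\label{dbl}
\|u\|_r\ge r^{\Lambda}\|u\|_1,\qquad\|u\|_{2r}\le e^{\Lambda}\|u\|_r,
\end{equation}
where $\Lambda=C\min\{e^{CS}(K+N),\,(K+N)^{4/3}\}$. If $S<\infty$, then for
$0<r_1<r_2\le r_3/e$ and $r_3\le1$,
\begin{equation}\label{three}
\|u\|_{r_2}\le\Big(\frac{r_3}{r_2}\Big)^{CK}\|u\|_{r_1}^{\vartheta}
\|u\|_{r_3}^{1-\vartheta},\qquad
\vartheta=ce^{-CS}\,\frac{\log(r_3/r_2)}{\log(r_3/r_1)}.
\end{equation}
\end{theorem}

\begin{remark}
After a dilation depending on $n,l,K_0,\epsilon$, condition \eqref{old}
implies \eqref{log} with $S\le1$. Even in this case we improve on
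\cite{LNW}, where for fixed $r_2/r_3$ the three-sphere exponent has size
$(\log(r_3/r_1))^{-2}$. The linear dependence of $\Lambda$ on $K$ and $N$ is
optimal, and no bound linear in $N$ holds when $S=\infty$; see
Remark~\ref{opt}. The logarithmic weights in \eqref{log} are already visible
in the Carleman estimate of \cite[Corollary~3.3]{Lin}.
\end{remark}

The next result is a converse to Theorem~\ref{thm1}.

\begin{theorem}\label{thm3}
There is $C_0$ with the following property. Let a degree sequence satisfy
\begin{equation}\label{lower}
\sum_{k=1}^{2l-1}\omega_k(r)\,m_j^{k-l}\ge C_0\,d_j^{\,l/2}
\quad\text{for all }r\in I_j,\ j\ge0.
\end{equation}
Then \eqref{ineq} has a solution $u\in C^\infty(\R^n;\R)$ which, near each
sphere $|x|=e^{-j}$, is a nonzero homogeneous harmonic polynomial of degree
$m_j$. Its vanishing order at $0$ is $m_\infty$. In particular, $u$ is flat
if $m_\infty=\infty$.
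\end{theorem}

Theorems~\ref{thm1} and \ref{thm3} reduce strong unique continuation to the
recursion
\begin{equation}\label{rec}
m_{j+1}=m_j+\big[A\,W_j(m_j)^{2/l}\big],\qquad
W_j(m)=\sum_{l\le k\le3l/2}\omega_k(e^{-j})\,m^{k-l}.
\end{equation}

\begin{theorem}\label{thm4}
Let the $\omega_k$ be bounded, and either all nondecreasing or all constant
on each $I_j$. Let \eqref{ineq}$_K$ denote \eqref{ineq} with $K\omega_k$ in
place of $\omega_k$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For every $K>0$, every flat solution $u\in C^\infty(\R^n;\R)$
of \eqref{ineq}$_K$ vanishes in $B_1$.
\item[\rm(b)] For every $K>0$, every nonzero solution of \eqref{ineq}$_K$
satisfies $\|u\|_{2r}\le C_u\|u\|_r$ for some $C_u$ and all $r\le1/2$.
\item[\rm(c)] $\omega_k=0$ on $(0,1)$ for $k>3l/2$, and the sequence
\eqref{rec} is bounded for every $A>0$ and every integer $m_0\ge1$.
\end{itemize}
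Suppose that only one of $\omega_l,\dots,\omega_{2l-1}$ is nonzero, say
$\omega=\omega_k$ with $k\le3l/2$, and that $\omega$ is positive and
nondecreasing. Then {\rm(c)} holds if and only if $\omega(0+)=0$ and
\begin{align}
\liminf_{r\to0}\ \omega(r)^{\frac1{k-l}-\frac2l}
\int_r^1\omega(s)^{2/l}\frac{ds}s&=0\quad\text{in case }l<k<3l/2,
\label{crit1}\\
\liminf_{r\to0}\ \frac1{\log(1/\omega(r))}
\int_r^1\omega(s)^{2/l}\frac{ds}s&=0\quad\text{in case }k=3l/2.
\label{crit2}
\end{align}
\end{theorem}

For example, $\omega_k=(\log(e/r))^{-p}$, $p\ge0$, has these properties
exactly when $p>k-l$. Hence no exponent of the logarithm in \eqref{log} can
be improved, and the smallness of $\delta_1$ is needed for each $k$, in every
dimension and for real scalar solutions. At the top order we can identify
the critical constant.

\begin{theorem}\label{thm5}
Let $l$ be even, $K\ge0$, $\kappa\ge0$ and $\kappa_l=2^{3l/4}\sqrt{l!}$. Let
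$\omega_k=K$ for $k<l$, $\omega_k=K(\log(e/r))^{l-k-1}$ for $l\le k<3l/2$,
$\omega_k=0$ for $k>3l/2$, and
$$
\omega_{3l/2}(r)=\kappa\,(\log(e/r))^{-l/2}.
$$
If $\kappa\le\kappa_l$, every flat solution of \eqref{ineq} vanishes
identically. If $\kappa>\kappa_l$, then even for $K=0$ there is a nonzero
flat solution $u\in C^\infty(\R^n;\C^q)$ for some $q$.
\end{theorem}

Thus, in every dimension, systems satisfying
$$
|\Delta^2u|\le\frac{\kappa}{|x|\log(e/|x|)}\,|\nabla^3u|
$$
have the strong unique continuation property at $0$ if and only if
$\kappa\le4$. We do not determine the critical constant for $q=1$, which by
Theorems~\ref{thm4} and \ref{thm5} is finite and at least $\kappa_l$. Nor do
we determine the critical constants for the orders $l<k<3l/2$.

Theorems~\ref{thm1} and \ref{thm2} are proved in Sections~\ref{sec2} and
\ref{sec3}, Theorems~\ref{thm3} and \ref{thm4} in Section~\ref{sec4}, and
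Theorem~\ref{thm5} in Section~\ref{sec5}.

\section{Three-sphere inequalities}\label{sec2}

This section establishes a three-sphere inequality in additive form,
starting from a Carleman estimate. Write $x=e^{-t}\xi$ with
$\xi\in S^{n-1}$, and let $D=-\partial_t=x\cdot\nabla$. For a function $v$,
let $U_k(t)$ and $V(t)$ be the $L^2(S^{n-1})$ norms of $|x|^k\nabla^kv$ and
$|x|^{2l}\Delta^lv$ as functions of $\xi$. We write $U_k[v]$ and $V[v]$ when
the function has to be named.

Expand $v=\sum_{m\ge0}f_m(t)$, where $f_m(t)$ is a $\C^q$-valued spherical
harmonic of degree $m$, and let $|f_m(t)|$ be its $L^2(S^{n-1})$ norm. Then
$|x|^{2l}\Delta^lv=\sum_mp_m(D)f_m$, where $p_m=p_m^-p_m^+$ and
$$
p_m^-(z)=\prod_{i=0}^{l-1}(z-m-2i),\qquad
p_m^+(z)=\prod_{i=0}^{l-1}(z+m+n-2-2i).
$$
The operators $|x|^{|\alpha|}\partial^\alpha$ have smooth coefficients
independent of $t$ in these coordinates. Therefore
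\begin{equation}\label{sob}
U_k(t)^2\le C\sum_m\sum_{i=0}^k(1+m)^{2k-2i}|D^if_m(t)|^2,\qquad k\le2l.
\end{equation}

Let $h$ be continuous on $(0,\infty)$ and let $b\ge0$. Let $\tau\ge8l$ and
$1\le\rho\le\tau/2$. We call $(\tau,\rho)$ \emph{$b$-admissible for $h$ at
$t$} if for every integer $m\ge0$ there is $\sigma\in[\tau-\rho,\tau+\rho]$,
at distance at least $\rho/(10l)$ from the roots of $p_m^-$, such that
\begin{equation}\label{support}
h(s)\ge h(t)+\sigma(s-t)-b\quad\text{for all }s>0.
\end{equation}
The distance condition excludes a set of measure at most $\rho/5$. So it
suffices that \eqref{support} hold for all $\sigma$ in a subinterval of
$[\tau-\rho,\tau+\rho]$ of length $\rho/4$. With $R_m=\rho+|\tau-m|$ we have
\begin{equation}\label{R}
\frac{m+\tau}{2\tau}\le\frac{R_m}\rho,\qquad R_m\le2(m+\tau).
\end{equation}

For $v\in C_0^\infty(B_1\setminus\{0\})$, let $G_m$ be the Hardy--Littlewood
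maximal function of $e^h|p_m(D)f_m|$, extended by zero to $\R$. Put
$G=(\sum_mG_m^2)^{1/2}$. The maximal theorem gives
\begin{equation}\label{max}
\int G^2dt\le C\int e^{2h}V^2dt.
\end{equation}

\begin{lemma}\label{carl}
Let $v\in C_0^\infty(B_1\setminus\{0\})$ and let $(\tau,\rho)$ be
$b$-admissible for $h$ at $t$. Put
$X_m=e^{-h(t)}G_m(t)R_m^{-l}(m+\tau)^{-l}$. Then for $0\le i<2l$,
\begin{equation}\label{point}
|f_m(t)|\le CX_m,\qquad|D^if_m(t)-m^if_m(t)|\le CR_m(m+\tau)^{i-1}X_m.
\end{equation}
If $\tau(t),\rho(t)$ are measurable, locally bounded and $b$-admissible at
each $t$ in the support of $v$, then
\begin{equation}\label{carleman}
\sum_{k=0}^{2l-1}\int\tau^{2l-2k}\rho^{2l}e^{2h}U_k^2\,dt
\le C\int e^{2h}V^2dt.
\end{equation}
Here $C$ depends only on $n,l,b$.
\end{lemma}

\bproof
Fix $m$ and the corresponding $\sigma$. For $0\le i<l$ we have
$$
R_m\le2\rho+2l+|\sigma-m-2i|\le C|\sigma-m-2i|
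$$
and $\sigma+m+n-2-2i\ge(m+\tau)/4$. Hence
\begin{equation}\label{symbol}
|p_m(\sigma)|\ge cR_m^l(m+\tau)^l.
\end{equation}
Let $\mu_1=m,\mu_2,\dots,\mu_{2l}$ be the roots of $p_m$. Let $f$ be smooth
with compact support in $(0,\infty)$. Then
$e^{\sigma t}(D-\mu_i)f=(D+\sigma-\mu_i)(e^{\sigma t}f)$. Integrating this
equation from $+\infty$ or $-\infty$, according to the sign of
$\sigma-\mu_i$, gives
$$
e^{\sigma t}|f|\le e^{-|\sigma-\mu_i||t|}*\big(e^{\sigma t}|(D-\mu_i)f|\big).
$$
Let $P$ be a monic divisor of $p_m$ of degree $d\ge1$. Iterating, we get
$e^{\sigma t}|f|\le E*(e^{\sigma t}|P(D)f|)$, where $E$ is a convolution of
$d$ such kernels. Thus $E$ is even, nonincreasing on $(0,\infty)$, and has
integral $2^d/|P(\sigma)|$. By \eqref{support},
$$
e^{h(t)}|f(t)|\le e^b\int E(t-s)\,e^{h(s)}|P(D)f(s)|\,ds.
$$
The integral is at most $\int E$ times the maximal function of $e^h|P(D)f|$
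at $t$.

Put $\pi_a(z)=\prod_{i\le a}(z-\mu_i)$ for $0\le a<2l$. Taking
$f=\pi_a(D)f_m$ and $P=p_m/\pi_a$, and using \eqref{symbol}, we obtain
$$
|\pi_a(D)f_m(t)|\le C|\pi_a(\sigma)|X_m.
$$
The case $a=0$ is the first bound in \eqref{point}. For $a\ge1$ we have
$|\pi_a(\sigma)|\le CR_m(m+\tau)^{a-1}$. Newton's interpolation formula reads
$z^i-m^i=\sum_{a=1}^ic_a\pi_a(z)$, where $c_a$ is the complete symmetric
polynomial of degree $i-a$ in $\mu_1,\dots,\mu_{a+1}$. Since
$|c_a|\le C(m+\tau)^{i-a}$, the second bound follows.

By \eqref{sob}, \eqref{point} and \eqref{R},
$$
e^{2h}U_k^2\le C\sum_m(m+\tau)^{2k-2l}R_m^{-2l}G_m^2
\le C\tau^{2k-2l}\rho^{-2l}G^2.
$$
Together with \eqref{max}, this proves \eqref{carleman}.
\eproof

By density, \eqref{carleman} extends to $v\in H^{2l}$ with compact support
in $B_1\setminus\{0\}$. For a solution $u$ of \eqref{ineq} we set
$$
F(t)=\|u\|_{e^{-t}},\quad\text{so that}\quad
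F(t)^2=\int_t^\infty e^{-ns}U_0[u]^2ds.
$$
Suppose that $T\ge0$, $M\ge1$ and $\omega_k(e^{-t})\le M^{2l-k}$ for
$T<t<T+1$ and all $k$. Then
\begin{equation}\label{inter}
\sum_{k\le2l}\int_{T+1/4}^{T+1/2}U_k[u]^2dt\le CM^{4l}e^{nT}F(T)^2.
\end{equation}
To see this, cover the annulus by balls of radius $ce^{-T}/M$ whose doubles
have bounded overlap. Rescaling any of them to unit size turns \eqref{ineq}
into $|\Delta^lw|\le C\sum_{k<2l}|\nabla^kw|$. Now sum the standard interior
estimates $\|w\|_{H^{2l}(B_1)}\le C\|w\|_{L^2(B_2)}$ (see
\cite[Section~17.1]{Hor}).

\begin{lemma}\label{add}
Assume \eqref{upper} with $\delta$ small. Let $h(0)=0$, let $h'$ be affine
on each $[j,j+1]$ with $h'(j)=m_j+\frac12$, and put $g(t)=h(t)+nt/2$. Then
every solution of \eqref{ineq} satisfies, for $\frac12\le s\le T$,
\begin{equation}\label{additive}
e^{g(s)}F(s)\le C_1m_0^{2l}e^{g(1/2)}F(0)+C_1m_{[T]}^{2l}e^{g(T+1/2)}F(T).
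\end{equation}
\end{lemma}

\bproof
For $t\in[j,j+1)$ put $\tau=h'(t)$ and $\rho=(1+d_j)^{1/2}$. Then
$m_j\le\tau\le3m_j$. Since $m_*$ is large, $\tau\ge8l$ and $\rho\le\tau/2$.
We check that this pair is $1$-admissible. If $d_j=0$, then $\tau$ is a
half-integer, and $\sigma=\tau$ works because $h$ is convex.

If $d_j\ge1$, one of the intervals $[t,t+\frac1{2\rho}]$ and
$[t-\frac1{2\rho},t]$ lies in $[j,j+1]$. Across it $h'$ increases by
$d_j/(2\rho)\ge\rho/4$. In the first case let $\tau\le\sigma\le\tau+\rho/4$.
The function $s\mapsto h(s)-\sigma s$ is nonincreasing to the left of the
interval, is nondecreasing to its right, and has slope at least $-\rho/4$ on
it. This gives \eqref{support} with $b=1/8$. The second case is symmetric.

Let $\chi(t)$ be a smooth cut-off, supported in $[\frac14,T+\frac12]$ and
equal to $1$ on $[\frac12,T+\frac14]$, with derivatives bounded independently
of $T$. Apply \eqref{carleman} to $v=\chi u$. On $[\frac12,T+\frac14]$,
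\eqref{ineq} and \eqref{upper} give
$$
V\le\sum_k\omega_kU_k\le C\delta\sum_k\tau^{l-k}\rho^lU_k .
$$
For small $\delta$, this part of the right side is absorbed by the left
side. By \eqref{upper} we also have $\omega_k\le Cm_j^{3l/2-k}$ on $I_j$. So
\eqref{inter} applies to the two remaining intervals, with $M=Cm_0$ and
$M=Cm_{[T]}$. We obtain
$$
\int_{1/2}^Te^{2h}U_0[u]^2dt\le Cm_0^{4l}e^{2g(1/2)}F(0)^2
+Cm_{[T]}^{4l}e^{2g(T+1/2)}F(T)^2.
$$
The left side is at least $e^{2g(s)}(F(s)^2-F(T)^2)$, and \eqref{additive}
follows.
\eproof

\section{Doubling inequalities and vanishing order}\label{sec3}

We now deduce Theorems~\ref{thm1} and \ref{thm2} from \eqref{additive}.

\medskip\noindent{\it Proof of Theorem~\ref{thm1}.}
Let $T=\log(1/r)$, so that $[T]=j$ and $T\ge\log4$. Call the two terms on
the right of \eqref{additive} $Y_0$ and $Y_T$. The hypothesis on $u$ gives
$$
e^{g(1)}F(1)\ge e^{m_0/4}e^{g(1/2)}F(0)\ge2Y_0
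$$
if $m_*$ is large. Hence \eqref{additive} with $s=1$ shows that
$Y_0\le Y_T$. We have $m_j\le2^jm_0$, and $g'\le4m_j+n$ on $[0,T+\frac12]$.
Thus
$$
F(T)\ge2^{-2lj}e^{-(4m_j+n)T}F(0)\ge r^{5m_j}F(0).
$$
Next take $s=T-\log2$. Then $e^{g(s)}F(s)\le2Y_T$, and so
$F(s)\le e^{Cm_j}F(T)$.
\eproof

We need Protter's theorem in the following form, which includes systems.

\begin{lemma}\label{weak}
Let the $\omega_k$ be bounded, with $\omega_k=0$ on $(0,1)$ for $k>3l/2$. A
solution of \eqref{ineq} that vanishes near $0$ vanishes in $B_1$.
\end{lemma}

\bproof
Let $B(x_0,r)\subset B_1$, with $r/|x_0|$ small in terms of the bounds on
the $\omega_k$. Then $u(x_0+rx)$ solves \eqref{ineq} with coefficients
$\delta/(2l)$ for $k\le3l/2$ and $0$ otherwise. For these coefficients,
$m_j=2^jm_0$ satisfies \eqref{upper} for every $m_0\ge m_*$. By
Theorem~\ref{thm1}, if $u$ vanishes near $x_0$, it vanishes in $B(x_0,r/e)$.
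A chain of such balls completes the proof.
\eproof

\noindent{\it Proof of Theorem~\ref{thm2}.}
By Lemma~\ref{weak}, $F>0$. Let $m_0\ge C_2K$ be an integer, where
$C_2\ge m_*$ is so large that $\sum_{k<l}(K/m_0)^{l-k}\le\delta/2$. Define
$m_j$ by \eqref{rec} with $A=(2/\delta)^{2/l}$. Then
$W_j(m_j)\le\frac\delta2(1+d_j)^{l/2}$, so \eqref{upper} holds.

Choose $\delta_1$ by $lA\delta_1^{2/l}=1/4$. Put $z_j=m_j/(j+1)$ and
$\epsilon_j=A\,\omega_{3l/2}(e^{-j})^{2/l}$, with $\epsilon_j=0$ for odd $l$.
Then $\epsilon_j\le1/(4j+4)$. The $k$th term of $W_j(m_j)$ is at most
$\delta_1z_j^{k-l}$, and $s\mapsto s^{2/l}$ is subadditive. Hence, if
$z_j\le1$, then $d_j=0$ and the sequence is constant from $j$ on. If $z_j>1$,
then
$$
d_j\le\tfrac14z_j^{1-1/l}+\epsilon_jm_j\le m_j.
$$
In particular $(m_j)$ is a degree sequence.

Suppose that $z_0,\dots,z_{J-1}>1$, so that $J\le m_J$. By concavity,
$y_j=m_j^{1/l}$ satisfies
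$$
y_{j+1}\le\Big(1+\frac{\epsilon_j}l\Big)y_j+\frac1{4l}(j+1)^{1/l-1},
\qquad j<J.
$$
Put $\Sigma=\sum_{j<J}\epsilon_j$. Iteration gives
$$
y_J\le e^{\Sigma/l}y_0+\frac1{4l}\sum_{i=1}^Ji^{1/l-1}(J/i)^{1/(4l)}
\le e^{\Sigma/l}y_0+\tfrac13J^{1/l}\le e^{\Sigma/l}y_0+\tfrac13y_J.
$$
So $m_J\le Ce^\Sigma m_0$. Since
$\Sigma\le\frac14+\min\{AS,\frac14\log m_J\}$, we conclude that
$$
m_\infty\le C\min\{e^{AS}m_0,\ m_0^{4/3}\}.
$$
Theorem~\ref{thm1} with $m_0=[C_2K+4N]+1$ now gives \eqref{dbl}.

The $\omega_k$ are nondecreasing, so $u(r_3x)$ also solves \eqref{ineq}. It
therefore suffices to prove \eqref{three} for $r_3=1$. Let $s=\log(1/r_2)\ge1$
and $T=\log(1/r_1)$. For every integer $m_0\ge C_2K$, \eqref{additive} and
the bound on $m_\infty$ give
$$
F(s)\le e^{-m_0s/4}F(0)+e^{\Gamma m_0T}F(T),\qquad\Gamma=Ce^{AS}\ge1.
$$
Put $X=\log(F(0)/F(T))$, $\vartheta=s/(16\Gamma T)$ and
$m_0=[X/(2\Gamma T)]$. If $m_0\ge C_2K$, both terms on the right are at most
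$e^{-\vartheta X}F(0)$. Otherwise $\vartheta X\le CKs$, and we use
$F(s)\le F(0)$. In either case $F(s)\le e^{CKs}e^{-\vartheta X}F(0)$, which
is \eqref{three}.
\eproof

\section{Prescribed vanishing order and the uniqueness criterion}\label{sec4}

In this section we construct solutions and prove Theorems~\ref{thm3} and
\ref{thm4}. Let $\theta\in[0,\pi]$ be the angle between $x$ and the
$x_1$-axis. Let $H_m=|x|^mZ_m(\theta)$ be the zonal harmonic polynomial of
degree $m$ with $Z_m(0)=1$. Put $\lambda=(n-2)/2$ and
$E_m=(1+m\sin\theta)^{-\lambda}$.

\begin{lemma}\label{zonal}
For $m\ge4l$ we have $|\nabla^kH_m|\le C_km^k|x|^{m-k}E_m$ for all $k\ge0$,
and $|\nabla^kH_m|\ge cm^k|x|^{m-k}E_m$ for $1\le k<2l$.
\end{lemma}

\bproof
We first show that $Z=Z_m$ satisfies
\begin{equation}\label{env}
Z^2+(Z'/m)^2\asymp E_m^2,
\end{equation}
where $\asymp$ means comparability with constants depending on $n$. By
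parity we may assume $\theta\le\pi/2$. The equation
$Z''+2\lambda\cot\theta\,Z'+m(m+2\lambda)Z=0$ shows that
$Z^2+Z'^2/(m(m+2\lambda))$ is nonincreasing there. So $|Z|\le1$ and
$|Z'|\le m+\lambda$. This gives \eqref{env} for
$\theta\le\theta_0=1/(2m+2\lambda)$.

On $[\theta_0,\pi/2]$, the function $y=Z\sin^\lambda\theta$ solves
$$
y''+\big((m+\lambda)^2+\lambda(1-\lambda)\sin^{-2}\theta\big)y=0.
$$
Hence $J=y^2+y'^2/(m+\lambda)^2$ satisfies $|J'|\le CJ/(m\theta^2)$, and so
$J\asymp J(\theta_0)$. As $\cot\theta\le Cm$ on this interval, we also have
$J\asymp(Z^2+(Z'/m)^2)\sin^{2\lambda}\theta$. This proves \eqref{env}.

The upper bounds now follow from interior estimates for harmonic functions
on $B(x,|x|/(2m))$, where $|x|^mE_m$ varies by a bounded factor. For the
lower bounds, the homogeneity of $\nabla H_m$ gives
$$
|\nabla^kH_m|\ge|\partial_{|x|}^{k-1}\nabla H_m|
\ge cm^{k-1}|x|^{1-k}|\nabla H_m|,
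$$
and $|\nabla H_m|=|x|^{m-1}(m^2Z^2+Z'^2)^{1/2}$.
\eproof

The next lemma passes from one degree to a higher one across a thin shell.
The two polynomials may cancel in the middle of the shell. We therefore make
the function exactly biharmonic there.

\begin{lemma}\label{glue}
There is $c_1>0$ with the following property. Let
$0=t_0'\le t_1<t_1'\le t_2<t_2'\le\cdots$ define finitely or infinitely many
shells $t_\nu\le t\le t_\nu'$, of widths $t_\nu'-t_\nu=1/\rho_\nu$. Let
$\mu_\nu$ be integers with
$$
1\le\mu_{\nu+1}-\mu_\nu\le\rho_\nu\le c_1\mu_\nu.
$$
Put $t_\infty=\lim t_\nu$, or $t_\infty=\infty$ in the finite case. Then there
is a real smooth function $u$ on $\{t<t_\infty\}$ such that:
\begin{itemize}
\item[\rm(i)] $u=H_{\mu_1}$ near $\{t\le t_1\}$, and $u$ is a positive
multiple of $H_{\mu_{\nu+1}}$ near $\{t_\nu'\le t\le t_{\nu+1}\}$;
\item[\rm(ii)] in the $\nu$th shell, for each $1\le k<2l$,
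$$
|x|^{2l}|\Delta^lu|\le C\rho_\nu^l\mu_\nu^{l-k}|x|^k|\nabla^ku|;
$$
\item[\rm(iii)] $|x|^k|\nabla^ku|\le C_k\mu(t)^k\exp(-\int_0^t\mu)$ for all
$k\ge0$ and $0\le t<t_\infty$, where $\mu(t)=\mu_\nu$ on $[t_{\nu-1}',t_\nu')$.
\end{itemize}
If the $\nu$th shell is the last, we read $t_{\nu+1}=t_{\nu+1}'=\infty$.
\end{lemma}

\bproof
Let $P_\nu=a_\nu H_{\mu_\nu}$, where
$a_\nu e^{-\mu_\nu t}=\exp(-\int_0^t\mu)$ on $[t_{\nu-1}',t_\nu']$. Given a
small $\varepsilon>0$, fix a smooth nondecreasing $\psi$ on $[0,1]$ that
equals $0$ near $0$, equals $1$ near $1$, and satisfies $\psi(y)=y$ on
$[\varepsilon,1-\varepsilon]$. Outside the shells let $u$ be the polynomial
$P_\nu$ of the degree prescribed in (i). In the $\nu$th shell put
$$
u=P_\nu+\psi(y)(P_{\nu+1}-P_\nu),\qquad
y=\frac{e^{-2t_\nu}-|x|^2}{e^{-2t_\nu}-e^{-2t_\nu'}}.
$$

In this shell write $\mu=\mu_\nu$, $\rho=\rho_\nu$ and
${\cal E}=a_\nu|x|^\mu E_\mu$. We have $E_{\mu_{\nu+1}}\asymp E_\mu$, and
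$a_{\nu+1}|x|^{\mu_{\nu+1}}/(a_\nu|x|^\mu)\in[1,e]$. So Lemma~\ref{zonal}
bounds $|x|^k|\nabla^kP_\nu|$ and $|x|^k|\nabla^kP_{\nu+1}|$ from above by
$C_k\mu^k{\cal E}$, and for $1\le k<2l$ from below by $c\mu^k{\cal E}$. Also
$|x|^i|\nabla^i(\psi(y))|\le C_{i,\varepsilon}\rho^i$. This gives (iii).

Where $\varepsilon\le y\le1-\varepsilon$, $u$ is a harmonic function plus
$|x|^2$ times a harmonic function. Hence $\Delta^lu=0$ there, and (ii) is
trivial. Elsewhere in the shell, $\psi\le\varepsilon$ or
$1-\psi\le\varepsilon$. Leibniz' rule then gives
$$
|x|^k|\nabla^ku|\ge(c-C\varepsilon-C_\varepsilon c_1)\mu^k{\cal E}
\ge\tfrac c2\mu^k{\cal E},\qquad1\le k<2l,
$$
if we choose first $\varepsilon$ and then $c_1$ small. On the other hand, for
any function $\phi(t)$,
$$
|x|^{2l}\Delta^l(\phi H_m)=H_m\prod_{i=0}^{l-1}(D-2i)(D+2m+n-2-2i)\,\phi.
$$
Thus $|x|^{2l}|\Delta^lu|\le C\rho^l\mu^l{\cal E}$, and (ii) follows.
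\eproof

\noindent{\it Proof of Theorem~\ref{thm3}.}
For each $j$ with $d_j\ge1$, let $\rho=\lceil\sqrt{d_j}\,\rceil$. Then
$\rho\le d_j\le\rho^2$, and $\rho\le c_1m_j$ if $m_*$ is large. Divide
$[j,j+1]$ into $\rho$ equal shells, and write $d_j$ as a sum of $\rho$
integers between $1$ and $\rho$. Apply Lemma~\ref{glue} with these shells,
these increments and $\mu_1=m_0$. For $|x|\in I_j$ we get
$$
m_j^{k-l}|x|^{2l}|\Delta^lu|\le C_0d_j^{\,l/2}|x|^k|\nabla^ku|,\qquad1\le k<2l.
$$
If $d_j=0$, this says $\Delta^lu=0$. Otherwise, multiplying by $\omega_k$,
summing and using \eqref{lower} gives \eqref{ineq}.

If $m_\infty<\infty$, then $u$ is a positive multiple of $H_{m_\infty}$ near
$0$. If $m_\infty=\infty$, then for $|x|\in I_j$, $j\ge1$, (iii) gives
$$
|x|^k|\nabla^ku|\le C_k(4m_{j-1})^ke^{-(m_0+\dots+m_{j-1})}.
$$
This is $O(|x|^N)$ for every $N$. So $u$ extends smoothly to $0$ and is flat.
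\eproof

\begin{remark}\label{opt}
If $d_0=d_1=0$, this solution equals $H_{m_0}$ for $|x|\ge e^{-2}$, and so
$N\le m_0+n$. Taking all $d_j=0$ shows that $\Lambda\ge cN$ is necessary in
Theorem~\ref{thm2}. If $\omega_k=K^{l-k}$ for some $1\le k<l$, take $m_0=m_*$
and, for $j\ge2$, take $d_j=1$ as long as $m_j\le cK$. This shows that
$\Lambda\ge cK$ is necessary. Finally, if $S=\infty$, take
$d_j=[c\,\omega_{3l/2}(e^{-j-1})^{2/l}m_j]$ for $j\ge2$. Then
$m_\infty/m_0\to\infty$ as $m_0\to\infty$, so no bound linear in $N$ holds.
\end{remark}

\noindent{\it Proof of Theorem~\ref{thm4}.}
A doubling inequality excludes flatness, so (b) implies (a). For the other
implications we consider the condition
\begin{equation}\label{null}
\lim_{j\to\infty}\omega_k(e^{-j})=0\quad\text{for }l\le k\le3l/2.
\end{equation}
If it holds, then for each $A$ there is $j_0$ such that $AW_j(m)^{2/l}\le m$
for all $j\ge j_0$ and $m\ge1$.

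Assume (c). For every $A$ the increments in \eqref{rec} eventually vanish,
so \eqref{null} holds. Let $u$ be a nonzero solution of \eqref{ineq}$_K$. By
Lemma~\ref{weak}, $F>0$. Take $A=(2K/\delta)^{2/l}$, then $j_0$, and then $m_0$
large. As in the proof of Theorem~\ref{thm2}, the bounded degree sequence
$(m_{j+j_0})_{j\ge0}$ and the function $u(e^{-j_0}x)$ satisfy the hypotheses
of Theorem~\ref{thm1}. This gives (b) for small $r$, and hence for all
$r\le1/2$.

Next assume that (c) fails. Suppose first that $\omega_k\not\equiv0$ on
$(0,1)$ for some $k>3l/2$. Then $\omega_k$ has a positive lower bound on some
interval. Choose $p$ with $2<p<l/(2l-k)$. In Lemma~\ref{glue} take adjacent
shells with
$$
\mu_\nu=[(\nu+\nu_0)^p],\qquad\rho_\nu=2p(\nu+\nu_0)^{p-1}.
$$
The hypotheses of the lemma hold for large $\nu_0$. Both $\sum_\nu1/\rho_\nu$
and $\sup_\nu\rho_\nu^l\mu_\nu^{l-k}$ tend to $0$ as $\nu_0\to\infty$. So we
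can place all the shells in that interval, and (ii) gives \eqref{ineq}. By
(iii), each derivative of $u$ is $O(e^{-c\nu^2})$ in the $\nu$th shell. Hence
$u$ extends smoothly by zero to $|x|\le e^{-t_\infty}$, and (a) fails.

Suppose now that \eqref{rec} is unbounded for some $A$ and $m_0$. Consider
the degree sequence
$$
\tilde m_{j+1}=\tilde m_j+\min\big\{\tilde m_j,\
[AW_j(\tilde m_j)^{2/l}]\big\},\qquad\tilde m_0\ge m_*.
$$
If \eqref{null} fails, it is unbounded once $A$ is enlarged. If \eqref{null}
holds, take $\tilde m_0\ge m_{j_0}$. Since $W_j$ is nondecreasing,
$\tilde m_j\ge m_j$ for all $j\ge j_0$, so it is again unbounded. Now
\eqref{lower} holds for the coefficients $C_0A^{l/2}\omega_k$, with the
sequence $(\tilde m_j)$ in the piecewise constant case and with
$(\tilde m_{j+1})$ in the nondecreasing case. By Theorem~\ref{thm3}, (a)
fails. This proves the equivalence.

It remains to treat a single $\omega$. We have seen that $\omega(0+)=0$ is
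necessary, and for $k=l$ it is clearly sufficient. Let $k>l$ and
$\omega(0+)=0$. Put
$$
\gamma=\frac{2(k-l)}l\in(0,1],\quad b_j=\omega(e^{-j})^{2/l},\quad
S_j=\sum_{i<j}b_i,\quad\Psi(s)=\int_1^s\frac{dx}{x^\gamma}.
$$
Then $d_j=[Ab_jm_j^\gamma]$. Since $\omega$ is monotone, conditions
\eqref{crit1} and \eqref{crit2} both amount to
\begin{equation}\label{disc}
\liminf_{j\to\infty}\ S_j/\Psi(b_j^{-1/\gamma})=0.
\end{equation}

If one $d_j$ vanishes, so do all later ones. An unbounded sequence therefore
has $Ab_jm_j^\gamma\ge1$ for all $j$. As $\Psi(m_{j+1})-\Psi(m_j)\le Ab_j$, it
satisfies
$$
\Psi\big((Ab_j)^{-1/\gamma}\big)\le\Psi(m_0)+AS_j.
$$
The left side tends to infinity and is asymptotic to a positive multiple of
$\Psi(b_j^{-1/\gamma})$. So \eqref{disc} fails.

Conversely, suppose that \eqref{disc} fails. Then there are $A\ge1$ and $j_1$
such that $AS_j/4\ge\Psi(b_j^{-1/\gamma})$ and $Ab_j\le1$ for $j\ge j_1$. Take
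$m_0$ with $\Psi(m_0)\ge AS_{j_1}/4$. Suppose that $\Psi(m_j)\ge AS_j/4$ for
some $j\ge j_1$. Then $b_jm_j^\gamma\ge1$, so
$\frac12Ab_jm_j^\gamma\le d_j\le m_j$, and
$$
\Psi(m_{j+1})-\Psi(m_j)\ge d_j(2m_j)^{-\gamma}\ge Ab_j/4.
$$
By induction $d_j\ge1$ for all $j\ge j_1$, and the sequence is unbounded.
\eproof

\section{The critical constant}\label{sec5}

This last section contains the proof of Theorem~\ref{thm5}. From now on $l$
is even and $k=3l/2$, so that $\kappa_l^2=2^kl!$. We first prove a Carleman
estimate with the best constant. Its main term comes from Tr\`eves' identity
\cite{tre}, and its error terms are controlled by Lemma~\ref{carl}.

\begin{lemma}\label{sharp}
There is a continuous function $\eta:(0,\infty)\to(0,1)$ with the following
property. Let $\beta\ge\beta_0>0$, $0\le\varepsilon\le1$,
$T\ge\max\{2,8l/\beta\}$ and $h(t)=\beta t^2/2+\varepsilon\beta Tt$. Then every
$v\in H^{2l}$ with compact support in $\{T<t<\infty\}$ satisfies
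\begin{align}
\sum_{i<k}\int t^{2l-2i-1}e^{2h}U_i^2\,dt
&\le\frac C{\sqrt\beta}\int t^{-1}e^{2h}V^2dt,\label{s1}\\
\kappa_l^2\int t^{-l}e^{2h}U_k^2\,dt
&\le\int\Big((1+\varepsilon)^l(1-\eta(\beta))+\frac C{\sqrt\beta\,t}\Big)
e^{2h}V^2dt,\label{s2}
\end{align}
where $C$ depends only on $n,l,\beta_0$.
\end{lemma}

\bproof
We may assume that $v$ is smooth. Put $\tau=h'(t)$,
$\rho=\max\{1,\sqrt\beta\}$ and $h_1=h-\frac12\log t$. For $t\ge T$ we have
$\beta t\le\tau\le(1+\varepsilon)\beta t$. Since $h_1''\ge\beta$ and
$|h_1'(t)-\tau|\le1$, \eqref{support} holds for $h_1$ whenever
$|\sigma-\tau|\le\rho$, with $b=(\rho+1)^2/(2\beta)\le C$. So Lemma~\ref{carl}
applies to $h_1$, and below $G$ and $X_m$ refer to $h_1$. For $i<k$ we have
$\tau^{2l-2i}\rho^{2l}\ge c\beta^{3l-2i}t^{2l-2i}$ and $3l-2i\ge2$. Thus
\eqref{carleman} gives \eqref{s1}.

Put $w_m=p_m^+(D)f_m$ and $w=(\sum_m|w_m|^2)^{1/2}$. We claim that for $t\ge T$
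\begin{equation}\label{main}
U_k\le2^{k/2-l}\tau^{k-l}w+C\tau^{k-l-1}\rho^{1-l}e^{-h_1}G,\qquad
w\le C\rho^{-l}e^{-h_1}G.
\end{equation}
Fix $t$, and let $v_0=\sum_m(e^t|x|)^mf_m(t)$ be the harmonic extension of $v$
from the sphere $|x|=e^{-t}$. A homogeneous harmonic polynomial $H$ of degree
$m$ satisfies $\int_{S^{n-1}}|\nabla H|^2=m(2m+n-2)\int_{S^{n-1}}|H|^2$.
Iterating this and using orthogonality gives
$$
U_k[v_0](t)^2\le2^k\sum_m(m+n)^{2k}|f_m(t)|^2.
$$
By \eqref{sob} and \eqref{point},
$$
U_k[v-v_0](t)^2\le C\sum_m\big(R_m(m+\tau)^{k-1}X_m\big)^2.
$$
We have $p_m^+(m)=(2\tau)^l+O(R_m(m+\tau)^{l-1})$, so \eqref{point} also gives
$$
|w_m-(2\tau)^lf_m|\le CR_m(m+\tau)^{l-1}X_m.
$$
This implies $|w_m|\le C(m+\tau)^lX_m$, and hence the second bound in
\eqref{main}. Since $(m+n)^k=\tau^k+O(R_m(m+\tau)^{k-1})$, it also implies
$$
(m+n)^k|f_m|\le2^{-l}\tau^{k-l}|w_m|+CR_m(m+\tau)^{k-1}X_m.
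$$
Finally, \eqref{R} and $0\le k-l-1\le l-1$ give
$$
R_m(m+\tau)^{k-1}X_m\le C\tau^{k-l-1}\rho^{1-l}e^{-h_1}G_m.
$$
The first bound in \eqref{main} follows by the triangle inequality in
$\ell^2$.

Square that bound and multiply it by $\kappa_l^2(\beta/\tau)^le^{2h}$. Using
the second bound, $2(k-l)=l$, $\beta\le\rho^2$ and
$t\rho/\tau\le C\beta^{-1/2}$, we find
\begin{equation}\label{sq}
\kappa_l^2(\beta/\tau)^le^{2h}U_k^2\le l!(2\beta)^le^{2h}w^2+C\beta^{-1/2}G^2.
\end{equation}
We have $t^{-l}\le(1+\varepsilon)^l(\beta/\tau)^l$, and
$\int G^2\le C\int t^{-1}e^{2h}V^2$ by \eqref{max}. So \eqref{s2} follows from
\eqref{sq} once we show that, for every $m$,
\begin{equation}\label{tr}
l!(2\beta)^l\int e^{2h}|w_m|^2dt
\le(1-\eta(\beta))\int e^{2h}|p_m^-(D)w_m|^2dt.
\end{equation}

Let $B=\partial_t+\tau-(m+l-1)$, with formal adjoint $B^*$ in $L^2(dt)$. Then
$[B,B^*]=2\beta$ and $e^hp_m^-(D)e^{-h}=P(B^*)$, where
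$$
P(z)=\prod_{i=0}^{l-1}(z+l-1-2i)=z^l-\frac{l(l^2-1)}6z^{l-2}+\cdots.
$$
Commuting all factors $B$ to the right in $P(B)P(B^*)$ yields Tr\`eves'
identity
$$
\|P(B^*)f\|^2=\sum_{j=0}^l\frac{(2\beta)^j}{j!}\|P^{(j)}(B)f\|^2.
$$
Take $f=e^hw_m$, normalized so that $\|f\|=1$. Put $\alpha_1=\|Bf\|$ and
$\alpha_2=\|(B^2-\frac{l+1}3)f\|$. The terms $j=l,l-1,l-2$ give
$$
\|P(B^*)f\|^2\ge l!(2\beta)^l+\beta^{l-1}\alpha_1^2+\beta^{l-2}\alpha_2^2.
$$
Since $\|B^*f\|^2=\alpha_1^2+2\beta$, we have
$$
1\le\frac{l+1}3\le|\langle Bf,B^*f\rangle|+\alpha_2
\le\alpha_1(\alpha_1^2+2\beta)^{1/2}+\alpha_2.
$$
Hence $\alpha_1^2+\alpha_2^2\ge c/(1+\beta)$ with an absolute constant $c$.
This proves \eqref{tr} with a continuous $\eta>0$.
\eproof

\noindent{\it Proof of Theorem~\ref{thm5} for $\kappa\le\kappa_l$.}
As in \cite{reg,Lin}, we first show that a flat solution $u$ has Gaussian
decay in $t$. Let
$$
\beta^*=\sup\{\beta\ge0:\ F(t)=O(e^{-\beta t^2/2})\text{ as }t\to\infty\}.
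$$
Fix $0<c_0\le1$ with $\kappa_lc_0^{l/2}\le\delta/2$. For large $T$, the constant
sequence $m_j=[c_0T]$ satisfies \eqref{upper} for the coefficients
$\omega_i(e^{-T}r)$ of the inequality solved by $u(e^{-T}x)$. Since $u$ is
flat, Theorem~\ref{thm1} forces $F(T+1)\le e^{-[c_0T]/4}F(T)$. Thus
$\beta^*>0$.

We have $\omega_i\le Kt^{l-i-1}$ for $i<k$ and $t\ge1$. Also
$(1+t^{-1})^2(1+t)^{-l}\le t^{-l}$. Using
$(a+b)^2\le(1+t^{-1})a^2+(1+t)b^2$, we see from \eqref{ineq} that $u$ satisfies,
for $t\ge1$,
\begin{equation}\label{Q}
(1+t^{-1})V^2\le Q:=\kappa_l^2t^{-l}U_k^2+CK^2\sum_{i<k}t^{2l-2i-1}U_i^2.
\end{equation}

Let $\beta<\beta^*$, $\varepsilon$ and $T$ be as in Lemma~\ref{sharp}. Let
$v=\chi u$, where $\chi=0$ for $t\le T+\frac14$ and $\chi=1$ for
$t\ge T+\frac12$. By \eqref{inter} and $\beta<\beta^*$, the functions
$t^le^hU_i[v]$, $i\le2l$, are square integrable. So Lemma~\ref{sharp} extends
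to $v$ by cutting off at large $t$. It gives
\begin{equation}\label{Q2}
\int e^{2h}Q[v]\,dt\le\int\Big(1+\frac1{2t}\Big)e^{2h}V[v]^2dt,
\end{equation}
provided that, with a suitable $C'=C'(n,l,K,\beta_0)$,
\begin{equation}\label{prov}
(1+\varepsilon)^l(1-\eta(\beta))+\frac{C'}{\sqrt\beta\,t}\le1+\frac1{2t}
\quad\text{for all }t\ge T.
\end{equation}
Comparing \eqref{Q} and \eqref{Q2}, we get
$$
\int t^{-1}e^{2h}V[v]^2dt\le C\int_{T+1/4}^{T+1/2}e^{2h}V[v]^2dt.
$$
We bound the left side from below by the term $i=0$ of \eqref{s1}, and the
right side from above by \eqref{inter}. Under \eqref{prov}, this yields
\begin{equation}\label{boot}
F(s)\le C''e^{h(T+1/2)-h(s)+nT/2}F(T),\qquad s\ge T+\tfrac12,
\end{equation}
with $C''$ depending only on $n,l,K,\beta_0$.

Suppose that $\beta^*<\infty$, and take $\beta_0=\beta^*/2$. The function $\eta$
has a positive minimum on $[\beta_0,\beta^*]$. So there is $\varepsilon>0$ such
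that \eqref{prov} holds for all $\beta\in[\beta_0,\beta^*)$ and all large $T$.
Then \eqref{boot} and $F(T)=O(e^{-\beta T^2/2})$ give
$$
F(2T)\le\exp\big(-(1+\varepsilon/2)\beta(2T)^2/2+O(T)\big).
$$
Hence $\beta^*\ge(1+\varepsilon/2)\beta$, which is false for $\beta$ close to
$\beta^*$.

Therefore $\beta^*=\infty$. Take $\beta_0=1$, $\varepsilon=0$ and $T=2$. Then
\eqref{prov} holds for all large $\beta$. Letting $\beta\to\infty$ in
\eqref{boot} gives $F(3)=0$, and $u=0$ by Lemma~\ref{weak}.
\eproof

\noindent{\it Proof of Theorem~\ref{thm5} for $\kappa>\kappa_l$.}
For a real function $\phi$ put $J_i=\int_\R e^{y^2}\phi^{(i)}(y)^2dy$. For
$\phi=e^{-y^2}$, the norms of the Hermite polynomials give $J_l/J_0=2^ll!$. By
truncation, fix $R$ and $\phi\in C_0^\infty(-R,R)$ with
\begin{equation}\label{herm}
2^{l/2}J_l/J_0<\kappa^2 .
\end{equation}

For $\alpha=1,2$ let $\varphi_\alpha$ be the geodesic distance on $S^{n-1}$
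from the coordinate vector $e_\alpha$. Away from $\pm e_\alpha$ it is smooth,
with gradient of length $1$. Choose real $\chi_\alpha\in C^\infty(S^{n-1})$,
vanishing near $\pm e_\alpha$, with $\chi_1^2+\chi_2^2=1$. For large $\beta$ and
integers $m\ge1$ put
$$
\Phi_\alpha=-t+{\rm i}\varphi_\alpha(\xi),\quad
y_m=\sqrt\beta\,t-\frac m{\sqrt\beta},\quad
u_{m,\alpha}=e^{m^2/(2\beta)+m\Phi_\alpha}\chi_\alpha(\xi)\phi(y_m).
$$
The exponential factor has modulus $e^{(y_m^2-\beta t^2)/2}$.

We have $\nabla\Phi_\alpha\cdot\nabla\Phi_\alpha=0$ and
$|x|^2|\nabla\Phi_\alpha|^2=2$. The first relation gives
$$
e^{-m\Phi_\alpha}|x|^2\Delta\,e^{m\Phi_\alpha}=m(2D+L_\alpha)+|x|^2\Delta,
$$
where $L_\alpha$ is a first order operator in $\xi$, independent of $m$ and
$\beta$. Consequently
\begin{align*}
|x|^{2l}|\Delta^lu_{m,\alpha}|&=e^{(y_m^2-\beta t^2)/2}(2m\sqrt\beta)^l
\big(|\chi_\alpha\phi^{(l)}(y_m)|+O(\beta^{-1/2})+O_\beta(m^{-1})\big),\\
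|x|^k|\nabla^ku_{m,\alpha}|&=e^{(y_m^2-\beta t^2)/2}(\sqrt2\,m)^k
\big(|\chi_\alpha\phi(y_m)|+O_\beta(m^{-1})\big).
\end{align*}
The errors are uniform in $x$ and vanish for $|y_m|\ge R$. Their constants
may depend on $\phi$.

Fix an integer $M>2R\sqrt\beta$. Let $u$ be the $\C^{2M}$-valued function with
components
$$
\sum_{m\equiv a\ ({\rm mod}\ M)}u_{m,\alpha},\qquad1\le a\le M,\quad\alpha=1,2.
$$
The terms of each component have disjoint supports. At a given $t$, only
those with $|m-\beta t|<R\sqrt\beta$ contribute. Each derivative of $u$ is
therefore $O(e^{-\beta t^2/4})$ as $t\to\infty$, so $u$ is smooth on $\R^n$ and
flat.

The sums over $m$ and $\alpha$ of the squares of the expressions above are
Riemann sums of mesh $\beta^{-1/2}$. Thus, for large $t$,
\begin{align*}
|x|^{4l}|\Delta^lu|^2&=\sqrt\beta\,e^{-\beta t^2}(2\beta t)^{2l}\beta^l
\big(J_l+O(\beta^{-1/2})+O_\beta(t^{-1})\big),\\
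|x|^{2k}|\nabla^ku|^2&=\sqrt\beta\,e^{-\beta t^2}2^k(\beta t)^{2k}
\big(J_0+O(\beta^{-1/2})+O_\beta(t^{-1})\big).
\end{align*}
The quotient of the main terms is $2^{l/2}t^{-l}J_l/J_0$. By \eqref{herm} we can
fix first $\beta$ and then $t_1\ge1$ so that, for $t\ge t_1$, we have
$\nabla^ku\ne0$ and
$$
|x|^{2l}|\Delta^lu|\le\kappa\,t^{-l/2}|x|^k|\nabla^ku|.
$$
The function $u(e^{-t_1}x)$ is the required solution.
\eproof

\end{document}
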